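# Completeness of the hydrodynamic-type matrix reductions of the Pohlmeyer equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zenchuk showed that the Pohlmeyer (self-dual Yang–Mills) equations in three and four dimensions have particular solutions governed by first-order matrix equations of hydrodynamic type, of arbitrary order $n$. We prove that these reductions are complete. Every $C^\infty$ solution is approximated by them, with all derivatives, faster than any power of $1/n$. No analyticity, smallness or decay is assumed, and the result holds for the whole self-dual hierarchy. The approximation respects the unitary reality condition, and the approximants are then regular on all of space-time. For $su(Q)$-valued fields they can be taken rational. We also describe the Hermitian reduction of the first-order equations, including the $N$-wave case that Zenchuk left open.

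## 1 Introduction

One may ask three things of a family of reductions of an integrable PDE:

1. that it produce solutions;
2. that it be compatible with the reality conditions used in physics;
3. that it be complete, meaning that its solutions approximate all solutions.

Zenchuk [1] established the first property for a family of quasilinear matrix equations attached to systems of self-dual type. These equations are solvable by characteristics [2]. They were studied further in [3,4], and [5] relates companion-matrix solutions to iterated Darboux transformations. In [1] the reality conditions are not imposed and completeness is not addressed. We prove the second and third properties for both Pohlmeyer equations of [1] and for their higher flows.

The closest earlier result is due to Ivancovich, Mason and Newman [6]. They approximate local *holomorphic* self-dual fields by Ward ansätze, truncating the Laurent series of a patching matrix. Donaldson [7] proved a Runge theorem in Euclidean signature, where the equations are elliptic. The real Pohlmeyer equations are hyperbolic or ultrahyperbolic. Their solutions are generally not analytic, so no holomorphic patching matrix is available.

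Mason [8] described smooth unitary solutions that extend to the compactification $S^2\times S^2$, using a holomorphic bundle and a positive Hermitian patching matrix. For scattering theory and solitons in 2+1 dimensions, see [9]. For a single transport operator on a surface, holomorphic integrating factors were constructed by Eskin and Ralston [10] and by Bohr and Paternain [11]. The latter result essentially contains the (2+1)-dimensional case of Steps 1–5 in Sec. 3. Those steps treat several commuting operators, which the four-dimensional equation requires.

### 1.1 Family of PDE1s

We keep the names PDE1 and PDE0 from [1]. Fix integers $d_1,\dots,d_k\ge1$, and let $X$ be the space of real variables $x_{aj}$, $1\le a\le k$, $0\le j\le d_a$. For $m=(a,j)$ with $j<d_a$, put

$$\partial_m=\partial/\partial x_{aj},\qquad \partial_m'=\partial/\partial x_{a,j+1},\qquad D_m=\partial_m'+\lambda\partial_m .$$

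PDE1 is the self-dual hierarchy [12] for a complex $Q\times Q$ matrix $u$:

$$\partial_m'\partial_lu-\partial_l'\partial_mu+[\partial_mu,\partial_lu]=0\quad\text{for all }m,l. \tag{1}$$

It says that the operators of the following spectral system commute:

$$(D_m+\partial_mu)\Psi=0. \tag{2}$$

The functions $\eta_a=\sum_j(-\lambda)^jx_{aj}$ are annihilated by all $D_m$.

**Example 1.** For $k=2$, $d_1=d_2=1$ and $(x_{a0},x_{a1})=(x_a,t_a)$, we get

$$u_{x_1t_2}-u_{x_2t_1}=[u_{x_1},u_{x_2}].$$

**Example 2.** For $k=1$, $d_1=2$ and variables $(x_1,t_1,t_2)$, we get a potential form of Ward's chiral model,

$$u_{t_1t_1}-u_{t_2x_1}=[u_{t_1},u_{x_1}].$$

The unitary reality condition is $u^*=-u$, where $*$ denotes the Hermitian conjugate.

### 1.2 First-order reductions

Let $w$ be the $nQ\times nQ$ block companion matrix with first block row $(w^{(0)},\dots,w^{(n-1)})$, identity blocks on the subdiagonal, and zeros elsewhere. PDE0($n$) is

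$$\partial_m'w+(\partial_mw)\,w=0\quad\text{for all }m. \tag{3}$$

These are the reductions of [1], with the constants $r^{(i)}$ of that paper set to zero. If $w$ solves (3), then $u=w^{(0)}$ solves (1).

### 1.3 Main result

To describe the domains, put

$$\zeta=\frac{\lambda-i}{\lambda+i},\qquad \mu=\frac1{\lambda+i}=\frac{1-\zeta}{2i},\qquad \xi_a=\mu^{d_a}\eta_a=\sum_{j=0}^{d_a}p_{aj}(x)\zeta^j .$$

Real $\lambda$ corresponds to the circle $\mathbb T=\{|\zeta|=1\}$, and $\lambda=\infty$ to $\zeta=1$. The $p_{aj}$ satisfy $p_{a,d_a-j}=\overline{p_{aj}}$ and are linear coordinates on $X$. Define

$$\pi_a(x,\zeta)=\frac{\xi_a-\zeta^{d_a}\bar\xi_a}{1-|\zeta|^{2d_a}}=\sum_{j<d_a}p_{aj}\zeta^j\,\frac{1-|\zeta|^{2(d_a-j)}}{1-|\zeta|^{2d_a}}. \tag{4}$$

After cancelling $1-|\zeta|^2$, this is smooth on the closed unit disc $\overline{\mathbb D}$. Let

$$K_R=\{x:\ |\pi_a(x,\zeta)|\le R\ \text{ for all }a\text{ and all }\zeta\in\overline{\mathbb D}\}.$$

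These are the balls of a norm on $X$. In Example 1, $K_R$ is the bidisc $x_a^2+t_a^2\le4R^2$. In Example 2 it is the double light cone $\sqrt{t_1^2+(t_2-x_1)^2}+|t_2+x_1|\le4R$.

**Theorem 1.** *Let $u$ be a $C^\infty$ solution of (1) in a neighbourhood of $K_R$.*

*(a) For all large $n$ there is a smooth solution $w_n$ of PDE0($n$) on $K_R$ such that $u_n=w_n^{(0)}$ satisfies*

$$\|u-u_n\|_{C^q(K_R)}\le C_{q,s}\,n^{-s}\quad\text{for all }q,s. \tag{5}$$

*(b) If $u^*=-u$, the $w_n$ can be chosen to be real-analytic solutions on all of $X$, with $u_n^*=-u_n$.*

*(c) If in addition $\operatorname{tr}u=0$, they can be chosen so that, moreover, $w_n$ is rational in $x$ with no real poles, its eigenvalues are constant, and $\operatorname{tr}u_n=0$.*

The theorem applies to every smooth solution near any point, and to every global smooth solution on any compact set. Part (c) is a Runge theorem: globally regular rational solutions are dense among the smooth $su(Q)$ solutions in the interior of $K_R$, and among those on $X$. The trace condition is natural, because $\operatorname{tr}w^{(0)}=\operatorname{tr}w$ is constant whenever the eigenvalues are.

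### 1.4 Contents

Sec. 2 describes PDE0s algebraically and imposes the Hermitian reduction. Sec. 3 shows that every smooth solution has a spectral function that is regular up to the real $\lambda$-axis. Sec. 4 proves Theorem 1, and Sec. 5 gives conclusions.

## 2 Algebraic description of PDE0s

### 2.1 Polynomial spectral functions

Associate with $w$ the monic matrix polynomial

$$P=\lambda^nI-\sum_{j=0}^{n-1}w^{(j)}\lambda^{n-1-j},\qquad \det P=\det(\lambda-w).$$

Only the first block row of (3) is nontrivial. With $w^{(n)}=0$, it reads

$$\partial_m'w^{(j)}+\partial_mw^{(j+1)}+(\partial_mw^{(0)})w^{(j)}=0 .$$

These are the coefficients of $(D_m+\partial_mw^{(0)})P=0$. Hence *$w$ solves PDE0($n$) exactly when $P$ solves (2) with $u=w^{(0)}$*. Replacing $P$ by $\lambda P$ raises $n$ by one and leaves $u$ unchanged.

The fields

$$\hat D_m=\mu D_m=\mu\partial_m'+(1-i\mu)\partial_m$$

are regular at $\zeta=1$. For each $\zeta\in\mathbb C$ they form a basis of the constant complex vector fields that annihilate all $\xi_a$. We call $f(x,\zeta)$ a *first integral* if $\hat D_mf=0$ for all $m$.

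Let $\mathcal P_n$ be the space of first integrals on $X\times\mathbb T$ that are polynomials in $x$ and Laurent polynomials in $\zeta$ with powers between $-n$ and $n$. It is closed under $*$, because $D_m$ is real for real $\lambda$.

Let $\mathcal W$ be the Banach algebra of matrix series $\sum f_j\zeta^j$ with $\sum(1+|j|)|f_j|<\infty$. Let $\mathcal W_+$ and $\mathcal W_-$ be the subalgebras with $j\ge0$ and $j\le0$. A *regular factorization* of $H\in\mathcal W$ is

$$H=V\Psi,\qquad V^{\pm1}\in\mathcal W_-,\quad \Psi^{\pm1}\in\mathcal W_+,\quad \Psi|_{\zeta=1}=I. \tag{6}$$

It is unique by Liouville's theorem. By the inverse function theorem it exists near $H=I$ and depends analytically on $H$. Writing $H'=V(V^{-1}H'\Psi^{-1})\Psi$ gives the same conclusion near any $H$ of the form (6).

The next lemma is the classical Riemann–Hilbert argument [12], applied to polynomial data.

**Lemma 1.** *Suppose $H\in\mathcal P_n$ has a regular factorization for $x$ in some region. Then $P=(\lambda^2+1)^n\Psi$ defines a solution of PDE0($2n$) there, with $w^{(0)}=2i\,\partial_\zeta\Psi|_{\zeta=1}$.*

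*Proof.* The function $\Psi=V^{-1}H$ extends outside the disc with a pole of order at most $n$ at infinity. So it is a polynomial in $\zeta$ of degree at most $n$. Write $\Psi=I-\mu v+O(\mu^2)$. Then $P=\lambda^{2n}I-v\lambda^{2n-1}+\cdots$ is a polynomial in $\lambda$.

Since $\hat D_mH=0$,

$$(\hat D_m\Psi)\Psi^{-1}=-V^{-1}\hat D_mV.$$

The two sides define an entire function that is $O(|\zeta|)$, hence affine in $\mu$. Expanding at $\mu=0$ shows that it equals $-\mu\,\partial_mv$. Thus $P$ solves (2) with $u=v$. ∎

### 2.2 Hermitian reduction

Put $P^\dagger(\lambda)=P(\bar\lambda)^*$.

**Theorem 2.** *Let $w$ be smooth on a connected open set.*

*(a) If $w$ solves PDE0($n$) and $w^{(0)*}=-w^{(0)}$, then*

$$P^\dagger P=\lambda^{2n}I+\sum_{j+\sum_ad_a\nu_a\le2n-2}h_{j\nu}\,\lambda^j\eta^\nu \tag{7}$$

*with constant Hermitian matrices $h_{j\nu}$.*

*(b) Conversely, suppose (7) holds and $\det P$, $\det P^\dagger$ have no common zero. Then $w$ solves PDE0($n$) and $w^{(0)*}=-w^{(0)}$.*

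*Proof.* (a) Put $H=P^\dagger P$ and $u=w^{(0)}$. Then $D_mH=-P^\dagger\partial_m(u+u^*)P=0$, so $\partial_{aj}H=(-\lambda)^j\partial_{a0}H$, where $\partial_{aj}=\partial/\partial x_{aj}$.

The case $j=1$ shows that $\partial_{a0}$ lowers the $\lambda$-degree of any first integral that is polynomial in $\lambda$. Hence all $x$-derivatives of $H$ of order $2n+1$ vanish, and $H$ is a polynomial in $x$. Using $\eta_a$ in place of $x_{a0}$ as a coordinate, we see that $H$ is a polynomial in $\lambda$ and $\eta$ alone.

The bound on the monomials holds because $H-\lambda^{2n}I$ has $\lambda$-degree at most $2n-2$, and the leading coefficients $\pm x_{ad_a}$ of the $\eta_a$ are independent variables. The coefficients are Hermitian because $H^\dagger=H$.

(b) From (7), $(D_mP)P^{-1}=-(P^\dagger)^{-1}D_mP^\dagger$. This rational function of $\lambda$ has no poles, so it equals its limit $-\partial_mw^{(0)}$ at infinity. The coefficient of $\lambda^{2n-1}$ in (7) gives $w^{(0)}+w^{(0)*}=0$. ∎

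**The $N$-wave equation.** Here PDE0 is $w_{t_m}+[T^{(m)},w]w=0$, $m=1,2$, with the diagonal matrices $T^{(m)}$ acting blockwise [1]. Take them real, with the pairs $(T^{(1)}_\alpha,T^{(2)}_\alpha)$ distinct. In [1] it is asked how to achieve $u_{\alpha\beta}=\bar u_{\beta\alpha}$ for $\alpha\ne\beta$.

Put $P^\ddagger(\lambda)=P(-\bar\lambda)^*$. *On a connected set, this reduction holds if and only if $P^\ddagger P$ is diagonal at one point.* This is the counterpart for PDE0 of the usual reality condition on dressing matrices.

To prove it, note that PDE0 is equivalent to $P_{t_m}+\lambda[T^{(m)},P]+[T^{(m)},u]P=0$. Therefore

$$H=(-1)^nP^\ddagger P=\lambda^{2n}I+(u^*-u)\lambda^{2n-1}+\cdots$$

satisfies

$$H_{t_m}+\lambda[T^{(m)},H]=(-1)^nP^\ddagger[T^{(m)},u^*-u]P.$$

If the reduction holds, the right side is zero. Comparing degrees in $\lambda$ then shows that the off-diagonal entries of $H$ vanish. Conversely, this identity is a homogeneous linear system for the off-diagonal coefficients of $H$. If they vanish at one point, they vanish everywhere.

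## 3 Dressing method for smooth solutions

**Theorem 3.** *Under the hypothesis of Theorem 1 there is $\Psi\in C^\infty(K_R\times\overline{\mathbb D},GL(Q,\mathbb C))$, holomorphic in $\zeta$, such that*

$$(\hat D_m+\mu\,\partial_mu)\Psi=0,\qquad \Psi=I-\mu u+O(\mu^2). \tag{8}$$

We use three classical facts.

- **F1** (Koszul–Malgrange [13]). An integrable $\bar\partial$-operator on a vector bundle over a complex manifold has local holomorphic frames.
- **F2** (Grauert; see [14, Ch. 5]). A holomorphic vector bundle on a contractible Stein manifold is trivial.
- **F3** (Grauert; see [14, Ch. 5]). Let $Y$ be Stein and let $C\subset Y$ be compact and holomorphically convex. A continuous map $Y\to GL(Q,\mathbb C)$ that is holomorphic near $C$ is a uniform limit on $C$ of holomorphic maps $Y\to GL(Q,\mathbb C)$.

### 3.1 First integrals and Faber series

Let $S\subset X$ be the subspace on which $p_{aj}=0$ for $0<j<d_a$. It has complex coordinates $c_a=p_{a0}$. With $\omega_a=\zeta^{d_a}$, we have on $S$

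$$\xi_a=c_a+\omega_a\bar c_a .$$

The fields $L_a=\partial_{\bar c_a}-\omega_a\partial_{c_a}$ annihilate all $\xi_b$. So they are combinations of the $\hat D_m$ with coefficients holomorphic in $\zeta$.

Regard $\pi(x,\zeta)$ as a point of $S$. By (4), $\pi$ is a projection onto $S$ and $\xi(\pi(x,\zeta),\zeta)=\xi(x,\zeta)$. It maps $K_\rho$ onto the polydisc

$$\Delta_\rho=\{|c_a|\le\rho\}=K_\rho\cap S.$$

Since $K_\rho$ is convex, first integrals on it satisfy $f(x,\zeta)=f(\pi(x,\zeta),\zeta)$. On $S$, "first integral" will mean $L_af=0$ for all $a$.

Define the Faber polynomials of the ellipse by

$$F_0=1,\qquad F_j(z+\omega/z,\ \omega)=z^j+(\omega/z)^j\quad(j\ge1).$$

For $\nu\in\mathbb N^k$, with $0\in\mathbb N$, put $F_\nu=\prod_aF_{\nu_a}(\xi_a/\rho,\omega_a)$.

For $|\zeta|<1$, the map $c_a\mapsto\xi_a/\rho$ sends the disc $|c_a|\le\rho$ onto the filled ellipse bounded by $z+\omega_a/z$, $|z|=1$. The maximum principle gives $|F_\nu|\le2^k$ on $K_\rho\times\overline{\mathbb D}$. Each $F_\nu$ is a polynomial in $(x,\zeta)$ of degree $O(|\nu|)$. By Markov's inequality, each of its derivatives is bounded on this convex set by a power of $1+|\nu|$.

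**Lemma 2.** *Let $A$ be $\overline{\mathbb D}$, $\mathbb T$ or $\{1\}$. The smooth first integrals on $\Delta_\rho\times A$, and likewise on $K_\rho\times A$, are exactly the series*

$$f=\sum_{\nu\in\mathbb N^k}f_\nu(\zeta)F_\nu$$

*with $f_\nu$ decreasing rapidly in $C^\infty(A)$. Here $f_\nu$ is the $\nu$-th Fourier coefficient of $f$ on the torus $|c_a|=\rho$.*

*Proof.* Such series converge in $C^\infty$ by the bounds above.

Conversely, let $f$ be a first integral, and take $\rho=1$. Fix $\zeta$ and all variables but one, and write $f=\phi(\xi_a)$. If $|\omega_a|<1$, then $\phi$ is holomorphic in the ellipse. So $\phi(z+\omega_a/z)$ is holomorphic for $|\omega_a|<|z|<1$ and invariant under $z\mapsto\omega_a/z$. If $|\omega_a|=1$, the same invariance holds on $|z|=1$.

In both cases the Fourier coefficients satisfy $f_{-j}=\omega_a^jf_j$. The case $\omega_a=0$ is immediate. Hence the series equals $f$ on the torus. It equals $f$ on $\Delta_1$ by the maximum principle when $|\zeta|<1$, and because every fibre of $\xi$ meets the torus when $|\zeta|=1$. ∎

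Call a function *flat* if all its derivatives vanish at $|\zeta|=1$. For first integrals on $\Delta_\rho\times\overline{\mathbb D}$, define

$$\|f\|_s=\sum_\nu\sum_{|\gamma|\le s}(1+|\nu|)^{s-|\gamma|}\sup|\partial^\gamma f_\nu|,$$

where $\partial^\gamma$ differentiates in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Below, $\partial_{\bar\zeta}$ is taken at fixed $c$, so it annihilates $F_\nu$.

**Lemma 3.** *Let $\beta$ be a flat smooth first integral with $\|\beta\|_0\le6^{-k-1}$. Then there is an invertible smooth first integral $h$ with $\partial_{\bar\zeta}h+\beta h=0$.*

*Proof.* Let $T$ apply the Cauchy transform

$$\varphi\mapsto\frac1\pi\int_{\mathbb D}\frac{\varphi(z)}{\zeta-z}\,d^2z$$

to each Faber coefficient. Then $\partial_{\bar\zeta}Tf=f$. The transform has norm at most 2 in the supremum norm. It commutes with derivatives on flat functions, since these extend smoothly by zero. Thus $\|Tf\|_s\le2\|f\|_s$ for flat $f$.

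We have $F_jF_l=F_{j+l}+\omega^lF_{j-l}$ for $j>l\ge1$, and $F_j^2=F_{2j}+2\omega^j$ for $j\geq1$. So $F_\kappa F_\nu$ is a sum of at most $3^k$ terms $\zeta^eF_{\nu'}$, with $|\nu'|\le|\kappa|+|\nu|$ and $0\le e\le|\kappa|\max d_a$.

To estimate $\|\beta f\|_s$, use the Leibniz rule and, for $j\ge1$,

$$(1+|\kappa|+|\nu|)^j\le(1+|\nu|)^j+C(1+|\kappa|)^j(1+|\nu|)^{j-1}.$$

The terms in which all derivatives and the whole weight fall on $f_\nu$ contribute at most $3^k\|\beta\|_0\|f\|_s$. In every other term, $f_\nu$ carries at least one derivative or one power of the weight fewer. Since the $\beta_\kappa$ decrease rapidly,

$$\|T(\beta f)\|_s\le\theta\|f\|_s+C_s\|f\|_{s-1},\qquad \theta=2^{-k}/3,$$

with no second term for $s=0$.

By induction on $s$, the Neumann series for $h=I-T(\beta h)$ converges in every norm $\|\cdot\|_s$. Finally $|h-I|\le2^k\theta/(1-\theta)<1$, so $h$ is invertible. ∎

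### 3.2 Construction of the spectral function

Restricting the operators in (8) to $S$ gives operators $\nabla_a=L_a+A_a(c,\zeta)$, with $A_a$ holomorphic in $\zeta$. They commute with each other and with $\partial_{\bar\zeta}$. We first find an invertible solution of

$$\nabla_a\Psi=0\quad(1\le a\le k),\qquad \partial_{\bar\zeta}\Psi=0. \tag{9}$$

We work on $\Delta_\rho$ with $\rho>R$, and decrease $\rho$ slightly a finite number of times.

**Step 1. Formal solution at the circle.** For $|\zeta|=1$, each $L_a$ is proportional to a real vector field. The fibres of $\xi$ are real $k$-planes, on which the $\nabla_a$ define a connection with zero curvature. The point with coordinates $\xi_a/2$ lies in $\Delta_\rho$ and in the same fibre as $c$. Parallel transport from that point to $c$ gives a smooth invertible $g$ on $\Delta_\rho\times\mathbb T$ with $\nabla_ag=0$.

Write $\zeta=e^{i(\vartheta+i\tau)}$. By Borel's lemma, extend $g$ to an annulus $r\le|\zeta|\le1$ with Taylor series $\sum_j(i\tau)^j\partial_\vartheta^jg/j!$. Then $\partial_{\bar\zeta}g$ is flat, and $g$ is invertible if $r$ is close to 1.

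The function $\nabla_ag$ vanishes on the circle and has a flat $\bar\zeta$-derivative, so it is flat. Thus $g^{-1}\circ\nabla_a\circ g=L_a+B_a$ are commuting operators with flat $B_a$.

**Step 2. Removal of the $B_a$.** We treat one variable at a time, as in the usual proof of F1. Suppose $B_b=0$ for $b<a$. Then $L_bB_a=0$ for $b<a$.

For $|\zeta|<1$, the operator $L_a$ has the fundamental solution $1/(\pi(z+\omega_a\bar z))$. Let $\mathcal T$ be convolution with it in $c_a$. This kernel and each of its $\zeta$-derivatives are bounded by $C|z|^{-1}$ times a negative power of $1-|\zeta|$.

Let $\chi(c_a)$ be a cutoff supported in $|c_a|<\rho$ and equal to 1 on a slightly smaller disc. Since $B_a$ is flat,

$$\mathcal K_\zeta f=\mathcal T(\chi B_af)$$

is a smooth family of operators on each $C^q(\Delta_\rho)$, flat in $\zeta$. Take $r$ so close to 1 that $\|\mathcal T\|\sup|\chi B_a|\le1/3$ at each $\zeta$ of the annulus. As $\mathcal T$ commutes with $c$-derivatives,

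$$\|\mathcal K_\zeta f\|_{C^q}\le\tfrac13\|f\|_{C^q}+C_q\|f\|_{C^{q-1}} .$$

So $I+\mathcal K_\zeta$ is invertible on every $C^q$. The function $h=(I+\mathcal K_\zeta)^{-1}I$ is smooth and invertible, and $h-I$ is flat. It satisfies $(L_a+B_a)h=0$ where $\chi=1$. For $b<a$, the function $L_bh$ solves the homogeneous equation and therefore vanishes.

Replace $g$ by $gh$ and shrink $\rho$. After $k$ such steps, $\nabla_ag=0$ for all $a$, and $\beta=g^{-1}\partial_{\bar\zeta}g$ is a flat first integral.

**Step 3. Exact solution near the circle.** Multiply $\beta$ by a cutoff in $\zeta$ that equals 1 near the circle. If its support is thin enough, Lemma 3 applies and gives $h$. After increasing $r$, the product $\Psi_1=gh$ solves (9) on $\Delta_\rho\times\{r\le|\zeta|\le1\}$.

**Step 4. Solution in the interior.** The map $(c,\zeta)\mapsto(\xi,\zeta)$ identifies

$$W=\{|c_a|<\rho,\ |\zeta|<1\}$$

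with a contractible domain in $\mathbb C^{k+1}$. The fields $L_a$ and $\partial_{\bar\zeta}$ span its vectors of type $(0,1)$.

The sets $\{|c_a|\le\rho',\ |\zeta|\le r'\}$ with $r'<1$ are polynomially convex. Indeed, the polynomials $F_j(\xi_a/\rho',\omega_a)$ are bounded by 2 on such a set. At a point with $|\zeta|\le r'$ and $|c_a|>\rho'$ they are unbounded in $j$, because there $\xi_a/\rho'=z+\omega_a/z$ with $|z|>1$.

These sets exhaust $W$, so $W$ is Stein. By F1 and F2, system (9) has an invertible solution $\Psi_2$ on $W$.

**Step 5. Gluing.** The matrix $G=\Psi_1^{-1}\Psi_2$ is holomorphic on $W\cap\{|\zeta|>r\}$. Fix $R<\rho'<\rho$ and $r<r_1<r_2<1$, and let

$$C=\{|c_a|\le\rho',\ r_1\le|\zeta|\le r_2\}.$$

By Step 4 and the use of $1/\zeta$, this set is holomorphically convex in $Y=\mathbb C^k\times(\mathbb C\setminus0)$. The space $Y$ retracts onto a slightly larger set of the same form: move $\zeta$ radially at fixed $\xi$, then move each $c_a$ radially. So $G$ extends continuously from a neighbourhood of $C$ to $Y$.

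By F3 there is a holomorphic invertible $\tilde G$ on $Y$ such that $E=G^{-1}\tilde G-I$ is as small as we wish on $C$. Fix a cutoff $\chi(\zeta)$ equal to 0 near $\{|\zeta|\le r_1\}$ and to 1 near $\{|\zeta|\ge r_2\}$. Set

$$g=\Psi_2(I+\chi E)\ \ \text{for }|\zeta|\le r_2,\qquad g=\Psi_1\tilde G\ \ \text{for }r_2\le|\zeta|\le1 .$$

Then $g$ is smooth up to the circle and invertible, and $\nabla_ag=0$. Moreover

$$\beta=g^{-1}\partial_{\bar\zeta}g=(I+\chi E)^{-1}\chi_{\bar\zeta}E$$

is a first integral supported in $r_1\le|\zeta|\le r_2$. By Cauchy's estimates in $\xi$, the norm $\|\beta\|_0$ on $\Delta_R$ is small when $E$ is. Lemma 3 now gives a solution $\Psi=gh$ of (9) on $\Delta_R\times\overline{\mathbb D}$.

**Step 6. Extension to $K_R$.** The real vector $x-\pi(x,\zeta)$ annihilates $\xi$, so it is a combination of the $\hat D_m$ with smooth coefficients. Define $\Psi(x,\zeta)$ by transport, using (8), along the segment from $\pi(x,\zeta)$ to $x$. The result is smooth and invertible on $K_R\times\overline{\mathbb D}$.

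For $|\zeta|<1$, use coordinates $(\xi,\zeta,y)$, where $y$ are real linear coordinates on $X/S$. The fields $\hat D_m$ and $\partial_{\bar\zeta}$ span the same distribution as the coordinate fields of $y$, $\bar\xi$ and $\bar\zeta$. By (1), the covariant derivatives along these coordinate fields commute.

The fibres of $(\xi,\zeta)$ are convex, so $\Psi$ is parallel in $y$. Its other covariant derivatives are then parallel in $y$ as well. They vanish at $y=0$ by (9), hence everywhere. Thus $\Psi$ is holomorphic in $\zeta$ and solves the differential equations in (8). These extend to the circle by continuity.

**Step 7. Normalization.** We may multiply $\Psi$ on the right by any invertible smooth first integral that is holomorphic in $\zeta$. By Lemma 2, a first integral $f$ at $\zeta=1$ has a holomorphic extension $\hat f=\sum f_\nu F_\nu$ with constant coefficients.

The matrix $\Psi^{(0)}=\Psi|_{\zeta=1}$ is such a first integral. Subdividing the homotopy $\Psi^{(0)}(sx)$, $0\le s\le1$, writes it as a finite product $\prod_j\exp f^{(j)}$, where each $f^{(j)}$ is a first integral at $\zeta=1$. Multiply $\Psi$ by the inverse of $\prod_j\exp\hat f^{(j)}$. This gives $\Psi=I+\mu\Psi^{(1)}+O(\mu^2)$.

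At order $\mu$, the equations say that $f=\Psi^{(1)}+u$ is a first integral at $\zeta=1$. Multiplying by $\exp(-\mu\hat f)$ gives the normalization in (8). Theorem 3 is proved. ∎

## 4 Solution space: proof of Theorem 1

### 4.1 General fields

The matrix $-u^*$ also solves (1). Let $\Psi$ and $\tilde\Psi$ be the spectral functions of $u$ and $-u^*$ given by Theorem 3. On the circle put

$$V=\tilde\Psi^*,\qquad H=V\Psi .$$

For real $\lambda$ we have $D_mV=V\partial_mu$, so $H$ is a smooth first integral on $K_R\times\mathbb T$. The product $V\Psi$ is its regular factorization.

Since $\bar\mu-\mu=O(\mu^2)$ on the circle, (8) gives $H=I+O(\mu^2)$. Therefore

$$H=I+\sigma G,\qquad \sigma=\frac1{\lambda^2+1}=\frac{2-\zeta-\zeta^{-1}}4,$$

where $G$ is a smooth first integral.

Expand $G$ by Lemma 2, and expand each $G_\nu(\zeta)$ in a Fourier series. Keep the terms $\zeta^eF_\nu$ with $|e|+\sum d_a\nu_a\le N$. This gives $G_N\in\mathcal P_N$ with $G_N-G=O(N^{-\infty})$. Here and below, this notation means decay faster than every power of $N$, in every $C^q$ norm.

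Put $H_N=I+\sigma G_N\in\mathcal P_{N+1}$. Then

$$V^{-1}H_N\Psi^{-1}=I+O(N^{-\infty}).$$

For large $N$ the left side has a regular factorization $Y_-Y_+$. By analytic dependence, $Y_\pm-I=O(N^{-\infty})$ as $\mathcal W$-valued functions of $x$. So $H_N$ has a regular factorization with $\Psi_N=Y_+\Psi$.

Lemma 1 gives a solution of PDE0($2N+2$). Its first block $v_N$ satisfies

$$v_N-u=2i\,\partial_\zeta Y_+|_{\zeta=1}=O(N^{-\infty}). \tag{10}$$

The intermediate orders are obtained from $P\mapsto\lambda P$. This proves (a).

The argument for (10) used only that $H_N\in\mathcal P_{O(N)}$ and $H_N-H=O(N^{-\infty})$. Parts (b) and (c) follow from other choices of $H_N$.

### 4.2 Unitary fields

If $u^*=-u$, take $\tilde\Psi=\Psi$. Then $H$ is positive definite, and $H^{1/2}=I+\sigma G'$ for a smooth first integral $G'$. Truncate $G'$ as above and put

$$H_N=(I+\sigma G_N')^*(I+\sigma G_N')+e^{-N}\sigma I .$$

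This matrix is positive definite on all of $X\times\mathbb T$, and $H_N=I+O(\mu^2)$.

The matrix Fejér–Riesz theorem [15] states that a Laurent polynomial which is positive definite on $\mathbb T$ equals $\Psi_N^*\Psi_N$, where $\Psi_N$ is a polynomial invertible on $\overline{\mathbb D}$. Here $\Psi_N(1)$ is unitary, so we may normalize it to $I$.

Thus $H_N$ has a regular factorization at every $x\in X$, and the factors are real-analytic in $x$. Lemma 1 gives a global solution, and (10) holds on $K_R$. Finally,

$$H_N=I-\mu(v_N+v_N^*)+O(\mu^2)$$

shows that $v_N^*=-v_N$. This proves (b).

### 4.3 Rational solutions

Let also $\operatorname{tr}u=0$. Then $\det\Psi=1+O(\mu^2)$ is a nonvanishing holomorphic first integral on a simply connected set. Dividing $\Psi$ by the $Q$-th root that equals 1 at $\zeta=1$, we may assume $\det H=1$.

To preserve the determinant we use elementary matrices, as in the proof that polynomial loops are dense [16]. Write the Cholesky decomposition $H=B^*B$. Its unipotent factor is a product of elementary matrices. So is its diagonal factor, because

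$$\operatorname{diag}(b,b^{-1})=\mathsf s(b)\,\mathsf s(-1),\qquad 
\mathsf s(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1/b&1\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}.$$

Hence

$$B=\prod_j\bigl(I+\phi_j(H)E_j\bigr).$$

Here the $E_j$ are off-diagonal matrix units, the $\phi_j$ are smooth scalar functions, and the number of factors depends only on $Q$. The product equals $I$ when $H=I$.

Write $\phi_j(H)=\phi_j(I)+\sigma G^{(j)}$, and truncate each first integral $G^{(j)}$. Call the resulting product $B_N$, and put $H_N=B_N^*B_N$. Then:

- $H_N\in\mathcal P_n$ with $n=O(N)$, and $H_N-H=O(N^{-\infty})$;
- $H_N=I+O(\mu^2)$;
- $H_N>0$ and $\det H_N=1$ on all of $X\times\mathbb T$.

So Sec. 4.2 applies. The polynomial $\det\Psi_N$ has no zeros in $\overline{\mathbb D}$ and has modulus 1 on $\mathbb T$. It is therefore constant, and equal to 1. Consequently $\operatorname{tr}v_N=0$ and $\det P=(\lambda^2+1)^{nQ}$, so the eigenvalues of $w$ are $\pm i$. Raising the order by $P\mapsto\lambda P$ adds only the eigenvalue 0.

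It remains to prove rationality. The inverse $\Psi_N^{-1}$ is a polynomial of degree at most $M=(Q-1)n$. Put

$$\Phi=\Psi_N^{-1}\,(\Psi_N(0)^*)^{-1}=\sum_{j=0}^M\Phi_j\zeta^j .$$

Then $H_N\Phi=\Psi_N^*(\Psi_N(0)^*)^{-1}$ equals $I$ plus negative powers of $\zeta$. Writing $H_N=\sum_jH_{N,j}(x)\zeta^j$, we get

$$\sum_{j=0}^MH_{N,l-j}(x)\,\Phi_j=\delta_{l0}I,\qquad 0\le l\le M. \tag{11}$$

This block Toeplitz matrix has polynomial entries and is positive definite for every real $x$. So $\Phi$ is rational in $x$ with no real poles. The same holds for $\Psi_N^{-1}=\Phi\,\Phi(1)^{-1}$ and for its adjugate $\Psi_N$. Explicitly,

$$v_N=-2i\,\Phi'(1)\,\Phi(1)^{-1}. \tag{12}$$

This proves (c) and completes the proof of Theorem 1. ∎

## 5 Conclusions

For the Pohlmeyer equations and their hierarchy, the reductions introduced in [1] have the following properties.

1. They approximate every smooth solution on the sets $K_R$, with error $O(n^{-\infty})$.
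2. Their Hermitian reduction is governed by the non-differential equation (7), and the Hermitian reductions approximate every smooth unitary solution.
3. In the unitary case, solutions that never break suffice. For $su(Q)$, rational solutions given by the finite linear algebra (11)–(12) suffice.
4. Every smooth solution is recovered on $K_R$ from a regular Riemann–Hilbert problem on the real $\lambda$-axis with smooth data.

These results have limits. The approximation is on compact sets, and nothing is claimed about decay at infinity. The matrices $w_n$ may have Jordan blocks, so they are computed by factorization and not by the formulas of [1] that assume diagonalizability. For the $N$-wave equation we have characterized the Hermitian reduction but have not proved completeness. Systems of [1] whose spectral operators have higher degree in $\lambda$ are not treated.

## References

1. A. I. Zenchuk, *Matrix equations of hydrodynamic type as lower-dimensional reductions of Self-dual type S-integrable systems*, arXiv:0708.2050.
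2. P. M. Santini and A. I. Zenchuk, Phys. Lett. A 368 (2007) 48.
3. A. I. Zenchuk and P. M. Santini, *On the remarkable relations among PDEs integrable by the inverse spectral transform method, by the method of characteristics and by the Hopf–Cole transformation*, arXiv:0801.3945.
4. O. Chvartatskyi, F. Müller-Hoissen and N. Stoilov, *"Riemann equations" in bidifferential calculus*, arXiv:1409.1154.
5. S. Li, *Darboux transformation for the ASDYM equations: solitons and instantons*, arXiv:2611.30433.
6. J. S. Ivancovich, L. J. Mason and E. T. Newman, *On the density of the Ward ansätze in the space of anti-self-dual Yang–Mills solutions*, Commun. Math. Phys. 130 (1990) 139.
7. S. K. Donaldson, *The approximation of instantons*, Geom. Funct. Anal. 3 (1993) 179.
8. L. J. Mason, *Global anti-self-dual Yang–Mills fields in split signature and their scattering*, arXiv:math-ph/0505039.
9. B. Dai, C.-L. Terng and K. Uhlenbeck, *On the space-time monopole equation*, arXiv:math/0602607.
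10. G. Eskin and J. Ralston, *On the inverse boundary value problem for linear isotropic elasticity and Cauchy–Riemann systems*, Contemp. Math. 348 (2004) 53.
11. J. Bohr and G. P. Paternain, *The transport Oka–Grauert principle for simple surfaces*, arXiv:2108.05125.
12. L. J. Mason and N. M. J. Woodhouse, *Integrability, Self-Duality, and Twistor Theory*, Oxford, 1996.
13. J.-L. Koszul and B. Malgrange, Arch. Math. 9 (1958) 102.
14. F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, 2nd ed., Springer, 2017.
15. M. Rosenblatt, J. Math. Mech. 7 (1958) 801.
16. A. Pressley and G. Segal, *Loop Groups*, Oxford, 1986.
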